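\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathbb}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pr}{pr}
\title[The Kawaguchi--Silverman conjecture on product varieties]
{A short proof of Sano's theorem on dynamical and arithmetic degrees on product varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sano proved the Kawaguchi--Silverman conjecture for endomorphisms of products of
abelian varieties, K3 surfaces, Enriques surfaces, and varieties of Picard number one
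with vanishing first Betti number. We give a short proof of this theorem.
An iterate of the endomorphism splits because the nef cone has only finitely many
direct sum decompositions. The conjecture for the factors is also proved here;
for abelian varieties it comes down to comparing two quadratic forms.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Consider a surjective endomorphism $f$ of a smooth projective variety $X$ over $\Qbar$.
Choose an ample divisor $H$ on $X$ with a logarithmic Weil height $h_H$,
and write $h_H^+:=\max\{h_H,1\}$.
The {\it dynamical degree} of $f$ and its {\it arithmetic degree} at $P\in X(\Qbar)$
are the growth rates
$$
\delta_f:=\lim_{n\to\infty}\bigl((f^n)^\ast H\cdot H^{\dim X-1}\bigr)^{1/n},
\qquad
\alpha_f(P):=\lim_{n\to\infty}h_H^+(f^n(P))^{1/n}.
$$
For endomorphisms, the conjecture of Kawaguchi and Silverman reads as follows.

\begin{conj}[{\cite[Conjecture 6]{rat}}]\label{KS}
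The limit $\alpha_f(P)$ exists for all $P\in X(\Qbar)$, and it equals $\delta_f$
whenever the orbit $\mathcal{O}_f(P):=\{f^n(P):n\geq0\}$ is Zariski dense.
\end{conj}

Our purpose is to simplify the proof of the main theorem of Sano's paper \cite{Sano}.

\begin{thm}[Sano]\label{main1}
Let $X_1,\ldots,X_r$ be smooth projective varieties over a number field,
each of which is
\begin{itemize}
\item a variety with first Betti number zero and geometric Picard number one,
\item an abelian variety,
\item an Enriques surface, or
\item a K3 surface.
\end{itemize}
Then every endomorphism of $X_1\times\cdots\times X_r$ satisfies Conjecture \ref{KS}.
\end{thm}

Endomorphisms that are not surjective are dealt with in Remark \ref{nonsurj}.
The companion result in \cite{Sano} also has a very short proof.

\begin{thm}[Sano]\label{main2}
Let $X$ and $Y$ be smooth projective varieties of positive dimension over a subfield
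$k\subset\bb{C}$, one of which is of general type.
Then no point of $(X\times Y)(\overline{k})$ has a Zariski dense orbit
under an endomorphism of $X\times Y$.
\end{thm}

As in \cite{Sano}, we prove Theorem \ref{main1} by showing that an iterate of $f$
is a product of endomorphisms of the factors. There are two main simplifications.

The first concerns the splitting.
Sano begins by studying the cohomology classes of the cycles $f^n(\{x\}\times Y)$
on a product $X\times Y$, in order to find one of them that dominates $Y$.
He then applies Horst's theorem on spaces of surjective maps, and the theorems of
Chevalley and Fujiki on algebraic groups and automorphism groups.
He also gives a second route, through N\'eron--Severi groups, which starts from
the same analysis of cycles.
We replace all of this by a few lines of linear algebra (Lemma \ref{cone}),
which split off all the factors at once.

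The second concerns the abelian factor, for which \cite{Sano} quotes \cite{ab1} and \cite{ab2}.
The former treats isogenies by determining the zero locus of a nef canonical height.
The latter allows translations by decomposing the abelian variety up to isogeny.
Our Lemma \ref{abelian} needs neither step.

\begin{rmk}\label{results}
The following earlier work is closest to the arguments below.
\begin{itemize}
\item The statement of the splitting theorem, and the use of the decomposition of the
N\'eron--Severi group, are Sano's. Splitting results for certain products with an
abelian variety appear earlier in work of Nakayama and Zhang \cite{NZ}.
\item Lemma \ref{cone} is a known fact about band projections in ordered vector spaces;
see Gl\"uck \cite{Gluck}. We are not aware of an earlier use of it for this problem.
\item The reduction in Lemma \ref{reduce} is standard; see \cite{Sano} and \cite{ab2}.
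\item Shibata \cite[Section 5]{Shibata} also combines linear relations among the powers
of an isogeny with the N\'eron--Tate pairing. His argument uses results of
\cite{ab1} and \cite{ab2}.
\item Lemma \ref{regular} is contained in \cite[Theorem 2]{eg}, once one knows that
surjective endomorphisms of K3 and Enriques surfaces are automorphisms.
The proof we give is a condensed form of the canonical height arguments of
Call and Silverman \cite{CS} and Kawaguchi \cite{Kaw}. We include it so that no case of the
equality $\alpha_f(P)=\delta_f$ is taken from the literature.
\end{itemize}
Many other cases of Conjecture \ref{KS} are surveyed in \cite{survey}.
\end{rmk}

\subsection*{Notation}
Except in Section \ref{cor2}, varieties, morphisms and points are taken over $\Qbar$.
Varieties are smooth, projective, irreducible and of positive dimension unless we say otherwise.
We write $b_1(X)$ for the first Betti number, so that $b_1(X)=2\dim H^1(X,\mathcal{O}_X)$.
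The space $\NS(X)_\bb{R}$ of real divisors modulo numerical equivalence has finite dimension.
The nef cone $\Nef(X)$ is a closed convex cone which spans this space and contains no line.
On a product $X=\prod X_i$, the $i$-th projection is $\pr_i$, and $s_i\colon X_i\to X$ is
the section of $\pr_i$ obtained by fixing a point in each of the other factors.

\subsection*{Outline of this paper}
Section \ref{recall} lists the general facts on degrees and heights that we use.
Section \ref{reduction} reduces the conjecture for a split map to its factors,
and Section \ref{splitting} establishes the splitting.
Sections \ref{cor1} and \ref{cor2} contain the proofs of
Theorems \ref{main1} and \ref{main2}.

\section{Dynamical and arithmetic degrees}\label{recall}
Let $f$ be a surjective endomorphism of $X$.
Every curve in $X$ is the image of a curve. By the projection formula,
a class $D\in\NS(X)_\bb{R}$ is therefore nef if and only if $f^\ast D$ is nef.
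Applying this to $\pm D$ shows that $f^\ast$ is injective. Thus
\begin{equation}\label{nef}
f^\ast \text{ is an automorphism of } \NS(X)_\bb{R},
\quad\text{and}\quad f^\ast\Nef(X)=\Nef(X).
\end{equation}
The spectral radius of this automorphism is $\delta_f$ (see \cite[Remark 7]{rat}).

We use the standard properties of heights \cite[Theorem B.3.2]{HS}.
Up to bounded functions, $h_D$ depends linearly on $D\in\Pic(X)\otimes\bb{R}$
and is compatible with pullback by morphisms.
If $D$ is effective, then $h_D$ is bounded below outside $\Supp D$.
For $H$ ample and any $D$ we have $h_D=O(h_H^+)$; in particular $\alpha_f(P)$
is independent of $H$.
Since an orbit is defined over a single number field, Northcott's theorem shows that
any subset of an orbit on which $h_H$ is bounded above is finite.

Like \cite{Sano}, we quote the existence of the limit $\alpha_f(P)$,
which is known for endomorphisms in general.

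\begin{thm}[{\cite[Theorem 3 and Remark 23]{ab1}}]\label{limit}
For a surjective endomorphism $f$ of a normal projective variety $X$ and any point $P$,
the limit $\alpha_f(P)$ exists. It is either $1$ or the modulus of an eigenvalue of
$f^\ast$ on $\NS(X)_\bb{R}$. In particular, $1\leq\alpha_f(P)\leq\delta_f$.
\end{thm}

So Conjecture \ref{KS} amounts to the inequality $\alpha_f(P)\geq\delta_f$ for dense orbits.

\begin{rmk}\label{nonsurj}
If $f$ is not surjective, no orbit is dense, because
$\mathcal{O}_f(P)\subset\{P\}\cup f(X)$. The limit $\alpha_f(P)$ still exists.
Indeed, the images $f^n(X)$ stabilize to a closed subvariety, which every orbit enters and
which $f$ maps onto itself. Either this subvariety is a point, or Theorem \ref{limit}
applies to its normalization, on which the pullback of $H$ is ample.
Hence only surjective endomorphisms need to be considered in Theorem \ref{main1}.
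\end{rmk}

\section{A reduction of the Kawaguchi--Silverman conjecture}\label{reduction}
In this section and the next, we assume that
\begin{equation}\label{hyp}
X=X_1\times\cdots\times X_r,\quad\text{with } b_1(X_i)=0
\text{ for all but at most one } i.
\end{equation}

\begin{lem}\label{NS}
Each class in $\NS(X)_\bb{R}$ can be written uniquely as $\sum_i\pr_i^\ast D_i$ with
$D_i\in\NS(X_i)_\bb{R}$. It is nef if and only if every $D_i$ is nef.
\end{lem}
\begin{proof}
One has $\Pic(Y\times Z)=\Pic(Y)\times\Pic(Z)$ whenever $H^1(Y,\mathcal{O}_Y)=0$
\cite[Exercise III.12.6]{AG}. By induction on $r$, every class $D$ has the stated form.
Necessarily $D_i=s_i^\ast D$. This gives uniqueness, and also the last assertion,
since pullbacks and sums of nef classes are nef.
\end{proof}

\begin{lem}\label{reduce}
Let $f$ be a surjective endomorphism of $X$ with $f^t=g_1\times\cdots\times g_r$
for some $t\geq1$. If each $g_i$ satisfies Conjecture \ref{KS}, then so does $f$.
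\end{lem}
\begin{proof}
Suppose that $P=(P_1,\ldots,P_r)$ has a dense $f$-orbit, and let $Z$ be the closure of its
$f^t$-orbit. The closed sets $Z,f(Z),\ldots,f^{t-1}(Z)$ cover $X$, so $\dim Z=\dim X$
and $Z=X$. Hence each $P_i$ has a dense $g_i$-orbit.

By Lemma \ref{NS}, $(f^t)^\ast$ is the direct sum of the maps $g_i^\ast$.
Comparing spectral radii, we find an index $i$ with $\delta_{g_i}=\delta_f^t$.
If $h_j\geq1$ is an ample height on $X_j$, then $\sum_j h_j\circ\pr_j$ is an ample
height on $X$, and it is at least $h_i\circ\pr_i$. Therefore
\[
\alpha_f(P)^t=\alpha_{f^t}(P)\geq\alpha_{g_i}(P_i)=\delta_{g_i}=\delta_f^t.\qedhere
\]
\end{proof}

\section{Splitting of endomorphisms via the nef cone}\label{splitting}

\begin{lem}\label{cone}
Let $V$ be a real vector space of finite dimension, spanned by a convex cone $C$ with
$C\cap(-C)=\{0\}$. Then the set $\mathcal{B}$ of linear maps $e\colon V\to V$ such that
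$$e^2=e,\qquad e(C)\subset C,\qquad (1-e)(C)\subset C$$
is finite.
\end{lem}
\begin{proof}
Let $e,e'\in\mathcal{B}$ and $v\in C$. The vectors $ee'(1-e)v$ and $e(1-e')(1-e)v$
lie in $C$ and have sum $e(1-e)v=0$, so both vanish. As $C$ spans $V$, we get $ee'(1-e)=0$.
Replacing $e$ by $1-e$ gives $(1-e)e'e=0$. Hence $ee'=ee'e=e'e$.
Commuting idempotents are simultaneously diagonalizable, with diagonal entries $0$ and $1$.
So $\mathcal{B}$ has at most $2^{\dim V}$ elements.
\end{proof}

\begin{thm}\label{split}
Let $X$ be as in \eqref{hyp}, and let $f$ be a surjective endomorphism of $X$.
Then $f^t=g_1\times\cdots\times g_r$ for some $t\geq1$ and some surjective
endomorphisms $g_i$ of $X_i$.
\end{thm}
\begin{proof}
Take $V=\NS(X)_\bb{R}$ and $C=\Nef(X)$ in Lemma \ref{cone}.
By \eqref{nef}, conjugation by $f^\ast$ permutes the finite set $\mathcal{B}$.
If $t$ is the order of this permutation, then $(f^t)^\ast$ commutes with every element
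of $\mathcal{B}$. By Lemma \ref{NS}, the projections of $V$ onto the summands
$\pr_i^\ast\NS(X_i)_\bb{R}$ belong to $\mathcal{B}$. So $(f^t)^\ast$ preserves each summand.

In particular, for an ample divisor $H_i$ on $X_i$, the class $(\pr_i\circ f^t)^\ast H_i$
lies in $\pr_i^\ast\NS(X_i)_\bb{R}$. It thus has degree zero on every curve in a fiber
of $\pr_i$. Since $H_i$ is ample, $\pr_i\circ f^t$ contracts all these curves.
Any two points of a fiber are joined by a curve in that fiber, so $\pr_i\circ f^t$ is
constant on the fibers of $\pr_i$. This means that $\pr_i\circ f^t=g_i\circ\pr_i$,
where $g_i:=\pr_i\circ f^t\circ s_i$. Each $g_i$ is surjective because $f^t$ is.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{cor1}
The next two lemmata treat the factors. A reader who accepts these known cases
from the literature, as \cite{Sano} does, may go directly to the end of the section.

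\begin{lem}\label{abelian}
Every surjective endomorphism $f$ of an abelian variety $A$ satisfies Conjecture \ref{KS}.
\end{lem}
\begin{proof}
Write $f(x)=\varphi(x)+a$ with $\varphi$ a homomorphism.
The commutative ring $R:=\bb{Z}[\varphi]$ of homomorphisms $A\to A$ is a finitely generated
$\bb{Z}$-module \cite[\S19, Theorem 3]{Mum}.
Fix a symmetric ample divisor $H$. By the theorem of the cube \cite[\S6, Corollary 2]{Mum},
$$d(u):=\bigl(u^\ast H\cdot H^{\dim A-1}\bigr)$$
is a quadratic form in $u\in R$.
The N\'eron--Tate height $\hat h=h_H+O(1)$ extends to a positive definite quadratic form on
$A(\Qbar)\otimes\bb{R}$ \cite[Proposition B.5.3]{HS}.

Let $P$ have a dense orbit, and put $Q:=f(P)-P$. Then
$$\varphi^n(Q)=f^{n+1}(P)-f^n(P)\qquad(n\geq0).$$
Suppose that $u\in R$ kills $Q$. Since $u$ commutes with $\varphi$, it kills all these
differences. So $u$ is constant on the dense set $\mathcal{O}_f(P)$, and $u=0$.
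Thus $u\mapsto u(Q)$ embeds $R$ in $A(\Qbar)$. As $\bb{R}$ is flat over $\bb{Z}$,
it also embeds $R\otimes\bb{R}$ in $A(\Qbar)\otimes\bb{R}$.

Consequently $u\mapsto\hat h(u(Q))$ is a positive definite quadratic form on the finite
dimensional space $R\otimes\bb{R}$. Hence there is $c>0$ with $d(u)\leq c\,\hat h(u(Q))$
for all $u\in R$. Translations act trivially on $\NS(A)_\bb{R}$, so for $u=\varphi^n$ we obtain
$$
\bigl((f^n)^\ast H\cdot H^{\dim A-1}\bigr)=d(\varphi^n)
\leq c\,\hat h(\varphi^n(Q))
\leq 2c\,\bigl(\hat h(f^{n+1}(P))+\hat h(f^n(P))\bigr).
$$
Taking $n$-th roots and letting $n\to\infty$ gives $\delta_f\leq\alpha_f(P)$.
\end{proof}

\begin{lem}\label{regular}
Let $X$ be a variety of Picard number one with $b_1(X)=0$, a K3 surface,
or an Enriques surface. Then every surjective endomorphism $f$ of $X$ satisfies
Conjecture \ref{KS}.
\end{lem}
\begin{proof}
In all three cases $b_1(X)=0$. So $\Pic(X)\otimes\bb{R}=\NS(X)_\bb{R}$, and a numerical
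class determines a height up to $O(1)$.
Put $\delta:=\delta_f$ and suppose that $\alpha_f(P)<\delta$; in particular $\delta>1$.
We must show that $\mathcal{O}_f(P)$ is not dense. We first observe that
\begin{equation}\label{bounded}
\text{if } f^\ast D=\delta^{\pm1}D,\text{ then } h_D \text{ is bounded on }\mathcal{O}_f(P).
\end{equation}
Indeed, the numbers $a_n:=h_D(f^n(P))$ satisfy $|a_{n+1}-\delta^{\pm1}a_n|\leq c$
for a constant $c$. For the eigenvalue $\delta^{-1}$, this gives
$|a_n|\leq|a_0|+c/(1-\delta^{-1})$. For the eigenvalue $\delta$, telescoping gives
$|a_n-\delta^{-m}a_{n+m}|\leq c/(\delta-1)$ for all $m$, and $\delta^{-m}a_{n+m}\to0$
as $m\to\infty$ because $\alpha_f(P)<\delta$.

If the Picard number is one, \eqref{bounded} applies to an ample class,
and the orbit is finite by Northcott's theorem.

Now let $X$ be a K3 or an Enriques surface. The ramification divisor of $f$ is effective,
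and its class $K_X-f^\ast K_X$ is numerically trivial, so $f$ is \'etale.
Then $\chi(\mathcal{O}_X)=\deg(f)\,\chi(\mathcal{O}_X)$ with $\chi(\mathcal{O}_X)\in\{1,2\}$,
so $\deg f=1$. Thus $f^\ast$ is an isometry of the intersection form.
Its inverse is its adjoint, and so also has spectral radius $\delta$.

A linear map preserving a closed convex cone that spans the space and contains no line
has an eigenvector in the cone whose eigenvalue is the spectral radius \cite{Birkhoff}.
By \eqref{nef}, there are therefore nonzero nef classes $D_+$ and $D_-$ with
$f^\ast D_\pm=\delta^{\pm1}D_\pm$. They are not proportional, so $(D_+\cdot D_-)>0$
by the Hodge index theorem. The nef class $D_++D_-$ then has positive self-intersection,
and hence is big \cite[\S2.2]{Laz}. So we can write
$$D_++D_-=\varepsilon H+E$$
with $H$ ample, $\varepsilon>0$, and $E$ an effective real divisor.
By \eqref{bounded}, $h_H$ is bounded above on $\mathcal{O}_f(P)\setminus\Supp E$.
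This set is finite by Northcott's theorem, and the orbit is not dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Extend scalars to $\Qbar$, discard any factor that is a point, and merge the abelian
factors into one abelian variety. The other factors have $b_1=0$, so \eqref{hyp} holds.
By Remark \ref{nonsurj}, we may take the endomorphism $f$ to be surjective.
Theorem \ref{split} writes an iterate of $f$ as a product of surjective endomorphisms
of the factors. These satisfy Conjecture \ref{KS} by Lemmata \ref{abelian} and \ref{regular},
and then so does $f$ by Lemma \ref{reduce}.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{cor2}
Kobayashi and Ochiai \cite[Theorem 1]{KO} proved that a complex projective variety admits
only finitely many dominant rational maps to a given variety of general type.
In \cite{Sano} this is applied to self-maps of $Y$, after a partial splitting of $f$.
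If it is applied to maps $X\times Y\to Y$ instead, no splitting is needed.

\begin{proof}[Proof of Theorem \ref{main2}]
Work over $\bb{C}$, and say that $Y$ is of general type.
An endomorphism $f$ of $X\times Y$ with a dense orbit $\mathcal{O}_f(P)$ is surjective.
The morphisms $\pr_2\circ f^n\colon X\times Y\to Y$ for $n\geq0$ are then surjective,
so they form a finite set. Hence $\pr_2(\mathcal{O}_f(P))$ is finite.
It is also dense in $Y$, which contradicts $\dim Y\geq1$.
\end{proof}

\end{document}
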